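\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}

\begin{document}
\title{A Short Proof of the Hydrodynamic Limit for an Anharmonic Chain
with Boundary Tension and Conservative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Even and Olla: a
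chain of anharmonic oscillators with random exchanges of momenta, fixed
at one end and pulled at the other, follows the Euler equations in the
smooth regime. The proof uses relative entropy, but it needs no
classification of stationary states, no cut-off of the currents and no
large deviation theory. Local equilibrium is obtained from one explicit
test function.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem
of Even and Olla \cite{EO}. That theorem concerns a chain of $N$
anharmonic oscillators, with one end fixed and the other pulled by a
slowly varying force. Neighbouring particles swap their momenta at
random times. When space and time are both rescaled by $N$, the profiles
of stretch, momentum and energy follow the Euler equations for as long
as these have a classical solution.

Like \cite{EO}, we use the relative entropy method of Yau \cite{Yau},
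which Olla, Varadhan and Yau \cite{OVY} adapted to Hamiltonian systems.
In \cite{EO} it rests on three conditions:
\begin{enumerate}[A)]
\item every translation invariant stationary state of the infinite chain
with finite entropy density is a mixture of Gibbs measures;
\item the Euler equations have a classical solution;
\item the local energy controls the microscopic currents.
\end{enumerate}

Condition A) is the hard one. It is quoted in \cite{EO} from Fritz,
Funaki and Lebowitz \cite{FFL} and from the adaptation of their work to
the unpinned chain in \cite{BO}; see also \cite[Section 4]{BS} and the
survey \cite{B}. We know of no earlier proof of the theorem that avoids
it. Its proof has two parts. An entropy argument in infinite volume shows
that the momenta are exchangeable, and stationary states with
exchangeable momenta are then classified. We use neither part.
Exchangeability is read off from the entropy production of the finite
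chain, in the manner of \cite{GPV}. After that we need only the law of
\emph{one} spring, and we find it by testing stationarity on
\[
G\,\phi(r_0)\sum_{l\ge0}c_l\,p_l ,\qquad c_0=1,\qquad \sum_l c_l=0 ,
\]
where $G$ depends on sites to the left of the origin. The result is a
first order linear differential equation for that law, of the kind used
in Stein's method \cite{St}. The idea of combining exchangeability with
test functions that are linear in the momenta comes from \cite{FFL}. What
we add is the choice of the weights $c_l$, which removes the derivative
of $G$ and isolates the force of a single spring.

Condition B) stays as a hypothesis, and we say nothing about shocks. The
cancellation of the boundary terms in Lemma \ref{lem:gamma} is that of
\cite{EO}.

Condition C) serves in \cite{EO} to truncate the currents. Here we
instead subtract from the entropy production of a block a penalty for
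deviating from the Euler profile. The positive part of the difference is
a \emph{bounded} continuous function, so weak convergence applies to it
directly. The penalty is controlled by the entropy through Bernstein's
inequality; concentration inequalities play a similar role in \cite{JM}.
This one step replaces the cut-off, the Legendre transform and Varadhan's
lemma. No separate estimate of the energy or of the entropy density is
needed.

Apart from elementary analysis and probability, we use only the entropy
inequality, Pinsker's inequality, Prokhorov's theorem and the ergodic
theorem.

\section{The Model and the Main Theorem}

A configuration is $\omega=(r_i,p_i)_{1\le i\le N}\in(\R^2)^N$, where
$r_i$ is the stretch of the $i$-th spring and $p_i$ is the momentum of
the $i$-th particle. We set $p_0=0$, $e_i=p_i^2/2+V(r_i)$ and
$\cH=\sum_ie_i$. The potential $V\ge0$ is smooth, $V(r)/|r|\to\infty$ as
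$|r|\to\infty$, and
\begin{equation}\label{V}
\text{for every $\beta>0$ there is $a>0$ with}\quad
\int_\R e^{aV'(r)^2-\beta V(r)}\,dr<\infty .
\end{equation}
This is a weak form of condition C); see Remark \ref{rem:V}.

Fix $\gamma>0$ and a smooth tension $\tau(t)$. Let $\sigma_i$ exchange
$p_i$ and $p_{i+1}$. The process $\omega(t)$ has generator $N\cG_t$,
where $\cG_t=L_N^{\tau(t)}+\gamma S_N$ and
\begin{align*}
L_N^\tau&=\sum_{i=1}^N(p_i-p_{i-1})\partial_{r_i}
+\sum_{i=1}^{N-1}\big(V'(r_{i+1})-V'(r_i)\big)\partial_{p_i}
+\big(\tau-V'(r_N)\big)\partial_{p_N},\\
S_NF&=\sum_{i=1}^{N-1}(F\circ\sigma_i-F).
\end{align*}

The locally conserved quantities are $\zeta_i=(r_i,p_i,-e_i)$. For
$\lambda=\beta\,(P,\fp,1)$ with $\beta>0$, the one-site Gibbs measure is
\[
\nu_\lambda(dr,dp)=e^{\lambda\cdot\zeta-\Theta(\lambda)}\,dr\,dp ,
\]
where $\Theta$ is the normalization. Under $\nu_\lambda$ the momentum has
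mean $\fp$ and variance $1/\beta$. The stretch has density proportional
to $e^{-\beta(V(r)-Pr)}$, so $\nu_\lambda(V')=P$. Put
$\Sigma(\lambda)=\lambda_1\lambda_2/\lambda_3$ and
\[
u(\lambda)=\nabla\Theta(\lambda)=\nu_\lambda(\zeta)=(\fr,\fp,-E),\qquad
\cJ(\lambda)=\nabla\Sigma(\lambda)=(\fp,P,-\fp P).
\]
The Hessian of $\Theta$ is the covariance matrix of $\zeta$, which is
positive definite. Hence $u$ is a diffeomorphism onto its image, and $P$
is a smooth function of $\fr$ and $E-\fp^2/2$. The Euler equations
\[
\partial_t\fr=\partial_x\fp,\qquad \partial_t\fp=\partial_xP,\qquad
\partial_tE=\partial_x(\fp P)
\]
can therefore be written for $\lambda(x,t)$, in the potential form of
Godunov \cite{Go} that is also used in \cite{EO}. With their boundary
conditions they read
\begin{equation}\label{euler}
\partial_t\,u(\lambda)=\partial_x\,\cJ(\lambda),\qquad
\fp(0,t)=0,\qquad P(1,t)=\tau(t).
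\end{equation}

\begin{theorem}[Main Theorem]\label{main}
Let $\lambda:[0,1]\times[0,T]\to\R^2\times(0,\infty)$ be a $C^1$ solution
of \eqref{euler}, and let $\omega(0)$ have the local Gibbs law
$\bigotimes_{i=1}^N\nu_{\lambda(i/N,0)}$. Then for every $t\in[0,T]$,
every continuous $J:[0,1]\to\R$ and every $\delta>0$,
\[
\lim_{N\to\infty}\mathbb P\left(\Big|\frac1N\sum_{i=1}^N
J\big(\tfrac iN\big)\zeta_i(t)-\int_0^1J(x)\,u(\lambda(x,t))\,dx\Big|
>\delta\right)=0 .
\]
\end{theorem}

\begin{remark}\label{rem:V}
The only condition on $V$ displayed in the arXiv version of \cite{EO} is
$C_-r^2\le V\le C_+r^2+b$. The proof there also relies on condition C),
both to bound the remainder in the Liouville term and in the cut-off. For
this chain C) means $|pV'(r)|\le C(1+p^2+V(r))$, that is,
$V'^2\le C(1+V)$ (compare \cite[Assumption 1]{BS}), and this implies
\eqref{V}. Some condition on $V'$ is implicit already in the statement.
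For instance, $V=r^2+2+\sin e^{r^4}$ obeys the quadratic bounds, but $V'$
is not $\nu_\lambda$-integrable, so the pressure $\nu_\lambda(V')$ is
undefined. We claim nothing for such potentials. Theorem \ref{main}
covers every potential to which the proof in \cite{EO} applies, and it
asks for a $C^1$ solution instead of a $C^2$ one.
\end{remark}

\section{The Hydrodynamic Limit}

Below, $z=(x,t)$ ranges over $[0,1]\times[0,T]$. The constants $c,C>0$ do
not depend on $N$, on time, or on the block size $k$. We write
$\varepsilon_N$ for a deterministic quantity that tends to $0$ as
$N\to\infty$ with $k$ fixed, uniformly in time. We measure the size of a
site by
\[
\cE_i=1+p_i^2+V(r_i)+V'(r_i)^2 .
\]
Note that $|\zeta_i|\le C\cE_i$. The density of $\nu_{\lambda(z)}$ lies
between $C^{-1}\exp(-Ce)$ and $C\exp(-e/C)$, where $e=p^2/2+V(r)$. So
\eqref{V} gives
\begin{equation}\label{expmom}
\sup_z\nu_{\lambda(z)}\big(e^{a\cE}\big)<\infty
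\quad\text{for some }a>0 .
\end{equation}

\subsection{The Relative Entropy}

Let $f_t$ be the density of $\omega(t)$, and let $\E_t$ be expectation
with respect to it. Let $g_t$ be the density of
$\bigotimes_i\nu_{\lambda(i/N,t)}$, and put
$H_N(t)=\int f_t\log(f_t/g_t)\ge0$. Thus $H_N(0)=0$.

\begin{theorem}[Relative entropy]\label{thm:H}
Under the assumptions of Theorem \ref{main},
$\sup_{t\le T}H_N(t)=o(N)$.
\end{theorem}

The entropy inequality states that for every measurable $F\ge0$
\begin{equation}\label{ent}
\E_tF\le H_N(t)+\log\int e^Fg_t .
\end{equation}
Together with \eqref{expmom}, it gives
\begin{equation}\label{size}
\E_t\sum_{i\in A}\cE_i\le C\big(|A|+H_N(t)\big),
\qquad A\subset\{1,\dots,N\}.
\end{equation}
We shall also apply it with the Lipschitz function
$\rho(y)=\min(|y|,|y|^2)$, using the following form of Bernstein's
inequality.

\begin{lemma}\label{lem:bern}
Let $\eta_1,\dots,\eta_k$ be independent centred vectors in $\R^d$,
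$d\le4$, with $\E e^{a|\eta_l|}\le A$, and let $\eta$ be their average.
Then $\E e^{ck\rho(\eta)}\le9$ for some $c=c(a,A)>0$.
\end{lemma}

\begin{proof}
By Taylor's formula, each coordinate $X$ of $\eta_l$ satisfies
$\E e^{sX}\le e^{Cs^2}$ for $|s|\le a/2$. Markov's inequality, with $|s|$
a small multiple of $\min(y,1)$, gives
$\mathbb P(|\eta|\ge y)\le8e^{-2ck\min(y,y^2)}$ for $y>0$. Thus
$\mathbb P(k\rho(\eta)\ge v)\le8e^{-2cv}$. Multiply by $ce^{cv}$ and
integrate over $v>0$.
\end{proof}

\begin{proof}[Theorem \ref{thm:H} implies Theorem \ref{main}]
Take $k=N$ and $\eta_i=J(i/N)\big(\zeta_i-u(\lambda(i/N,t))\big)$, which
are independent and centred under $g_t$. By \eqref{ent} and Lemma
\ref{lem:bern}, $cN\,\E_t\rho(\eta)\le H_N(t)+\log9$. Hence $\eta\to0$ in
probability, and the Riemann sums of $J\,u(\lambda)$ converge to the
integral.
\end{proof}

\subsection{Time Evolution of the Relative Entropy}

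Define
\[
\Gamma_t=-(\partial_t+N\cG_t)\log g_t,\qquad
D_N(t)=\sum_{i=1}^{N-1}\|f_t\circ\sigma_i-f_t\|_{L^1}^2 .
\]

\begin{lemma}\label{lem:prod}
$\displaystyle H_N(t)+\frac{N\gamma}2\int_0^tD_N(s)\,ds
\le\int_0^t\E_s\Gamma_s\,ds$.
\end{lemma}

\begin{proof}
The process follows the flow of $NL_N^{\tau(t)}$, interrupted by
exchanges at Poisson times. Exchanges preserve $\cH$, and along the flow
$|\dot\cH|=N|\tau p_N|\le CN(1+\cH)$. So on $[0,T]$ the quantity $1+\cH$
changes at most by a factor $C_N$, and there is no explosion. The flow
and the exchanges preserve Lebesgue measure. Hence $f_t(\omega)$ is the
average, over the Poisson times, of $g_0$ at the starting point of the
trajectory that ends at $\omega$. With a larger $C_N$ it follows that
\[
C_N^{-1}e^{-C_N\cH}\le f_t\le C_Ne^{-\cH/C_N}.
\]
These bounds and \eqref{V} justify the differentiations below.

Let $\Phi_t$ be the flow from time $0$ to time $t$. Conditioning on the
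last exchange gives the forward equation in the form
$\partial_t(f_t\circ\Phi_t)=N\gamma\,(S_Nf_t)\circ\Phi_t$. Since $\Phi_t$
and $\sigma_i$ preserve volume,
\[
\frac d{dt}\int f_t\log f_t=N\gamma\int(S_Nf_t)\log f_t
=-N\gamma\sum_{i=1}^{N-1}\int f_t\log\frac{f_t}{f_t\circ\sigma_i}
\le-\frac{N\gamma}2D_N(t).
\]
The last step is Pinsker's inequality
$\int f\log(f/f')\ge\frac12\|f-f'\|_{L^1}^2$ for probability densities
$f,f'$. Finally, Dynkin's formula gives
$-\E_t\log g_t+\E_0\log g_0=\int_0^t\E_s\Gamma_s\,ds$.
\end{proof}

To compute $\Gamma_s$, we write $\cG_s\zeta_i=j_{i+1}-j_i$. The currents
are
\begin{equation}\label{current}
j_i=\big(p_{i-1},\,V'(r_i),\,-p_{i-1}V'(r_i)\big)
+\gamma\big(0,\ p_i-p_{i-1},\ \tfrac12p_{i-1}^2-\tfrac12p_i^2\big)
\end{equation}
for $2\le i\le N$, and $j_1=(0,V'(r_1),0)$,
$j_{N+1}=(p_N,\tau(s),-p_N\tau(s))$. Note that
$|j_i|\le C(\cE_{i-1}+\cE_i)$ for $2\le i\le N$, and $|j_1|\le\cE_1$. For
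$\zeta,j\in\R^3$ put
\[
w_z(\zeta,j)=\partial_x\lambda(z)\cdot\big(j-\cJ(\lambda(z))\big)
-\partial_t\lambda(z)\cdot\big(\zeta-u(\lambda(z))\big).
\]
For $k\ge2$, let $\zeta^{(k)}$ be the average of $\zeta_1,\dots,\zeta_k$,
and likewise for other one-site functions. Let $j^{(k)}$ be the average
of $j_2,\dots,j_k$. Denote by $\theta_i$ the shift by $i$ sites, and
write $z_i=(i/N,s)$.

\begin{lemma}\label{lem:gamma}
We have $|\Gamma_s|\le C\sum_i\cE_i$, and for $N>2k$
\[
\Big|\Gamma_s-\sum_{i=0}^{N-k}
w_{z_i}\big(\theta_i\zeta^{(k)},\theta_ij^{(k)}\big)\Big|
\le\varepsilon_N\sum_{i=1}^N\cE_i
+C\sum_{i\le k\text{ or }i>N-k}\cE_i .
\]
\end{lemma}

\begin{proof}
Write $\lambda^i=\lambda(z_i)$. The boundary conditions give
$\lambda^0\cdot j_1=0=\Sigma(\lambda^0)$ and, at $x=1$,
\[
\lambda^N\cdot j_{N+1}=\beta\,(\tau p_N+\fp\tau-p_N\tau)
=\Sigma(\lambda^N).
\]
Summation by parts therefore yields
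\[
\cG_s\log g_s=\sum_{i=1}^N\lambda^i\cdot(j_{i+1}-j_i)
=\sum_{i=1}^N\Big[\Sigma(\lambda^i)-\Sigma(\lambda^{i-1})
-(\lambda^i-\lambda^{i-1})\cdot j_i\Big].
\]
Also
$\partial_s\log g_s=\sum_i\partial_t\lambda(z_i)\cdot(\zeta_i-u(\lambda^i))$.
Since $\lambda$ is $C^1$ and $\nabla\Sigma=\cJ$, we obtain
\[
\Big|\Gamma_s-\sum_{i=1}^Nw_{z_i}(\zeta_i,j_i)\Big|
\le\varepsilon_N\sum_{i=1}^N\cE_i ,
\]
which gives the first claim. For the second, recall that $w_z$ is affine
with coefficients uniformly continuous in $z$. In the sum over blocks,
each $\zeta_l$ and each $j_l$ has total weight at most $1$, and exactly
$1$ when $k\le l\le N-k+1$.
\end{proof}

By the first claim and \eqref{size}, $\E_s\Gamma_s\le C(N+H_N(s))$. Lemma
\ref{lem:prod} and Gronwall's inequality give $H_N\le CN$. Inserting this
in \eqref{size} and in Lemma \ref{lem:prod}, we get
\begin{equation}\label{apriori}
\E_t\sum_{i=1}^N\cE_i\le CN,\qquad \int_0^TD_N(s)\,ds\le C .
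\end{equation}

We now introduce the penalty. Let
\[
\xi_i=\big(V'(r_i),\,p_i,\,p_i^2,\,\cE_i\big),\qquad
m(z)=\nu_{\lambda(z)}(\xi).
\]
The function $m$ is continuous. For a constant $K$, set
\[
Y_k=\max_z\Big[w_z\big(\zeta^{(k)},j^{(k)}\big)
-K\rho\big(\xi^{(k)}-m(z)\big)\Big]_+ .
\]
The next theorem is proved in Section \ref{sec:ob}.

\begin{theorem}[The one-block estimate]\label{thm:ob}
There is a constant $K$ such that every sequence $N\to\infty$ has a
subsequence along which
\[
\lim_{k\to\infty}\lim_{N\to\infty}\delta_{N,k}=0,\qquad\text{where}\quad
\delta_{N,k}=\frac1N\int_0^T\E_s\sum_{i=0}^{N-k}\theta_iY_k\,ds .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Put $\rho_i=\rho\big(\frac1k\sum_{l=i+1}^{i+k}(\xi_l-m(z_l))\big)$. Since
$\rho$ is Lipschitz and $m$ is uniformly continuous,
\[
w_{z_i}\big(\theta_i\zeta^{(k)},\theta_ij^{(k)}\big)
\le\theta_iY_k+K\rho_i+\varepsilon_N .
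\]
Under $g_s$, the $\rho_i$ with $i$ in a given residue class modulo $k$
are independent, and there are at most $N/k$ of them. By \eqref{ent},
\eqref{expmom} and Lemma \ref{lem:bern}, their sum $R$ satisfies
$ck\,\E_sR\le H_N(s)+(N/k)\log9$. Adding up the $k$ classes gives
\[
\E_s\sum_{i=0}^{N-k}\rho_i\le C\big(H_N(s)+N/k\big).
\]
We combine this with Lemmas \ref{lem:prod} and \ref{lem:gamma}, and bound
the two error terms of the latter by \eqref{apriori} and \eqref{size}.
The result is
\[
H_N(t)\le C\int_0^tH_N(s)\,ds
+N\big(C/k+\delta_{N,k}+\varepsilon_N\big).
\]
By Gronwall's inequality,
$\sup_tH_N(t)/N\le C(1/k+\delta_{N,k}+\varepsilon_N)$. Let $N\to\infty$
along a subsequence given by Theorem \ref{thm:ob}, and then let
$k\to\infty$. Thus every sequence has a subsequence along which
$\sup_tH_N(t)/N\to0$, which proves the theorem.
\end{proof}

\subsection{The One-Block Estimate}\label{sec:ob}

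\subsubsection{Tightness and limit points}

Let $\Omega=(\R^2)^\Z$. Call a function on $\Omega$ \emph{local} if it
depends on finitely many sites. Let $\mathcal C$ be the class of local
$C^1$ functions that are bounded together with their first derivatives.
On local functions define
\[
L=\sum_{l\in\Z}\Big[(p_l-p_{l-1})\partial_{r_l}
+\big(V'(r_{l+1})-V'(r_l)\big)\partial_{p_l}\Big],\qquad
SF=\sum_{l\in\Z}(F\circ\sigma_l-F).
\]
Extend $\omega(s)$ by zeros to an element of $\Omega$. Let $\mu_N$ be the
law of $\theta_i\omega(s)$, where $s$ is uniform in $[0,T]$ and $i$ is
uniform in $I_N=\Z\cap[\sqrt N,N-\sqrt N]$, independently of each other
and of the process. For large $N$, a given local function does not see
the ends of the chain under $\mu_N$.

\begin{lemma}\label{lem:limit}
The sequence $(\mu_N)$ is tight, and every limit point $\mu$ has the
following properties:
\begin{enumerate}[(i)]
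\item $\mu$ is shift invariant, and $\mu(\cE_0)<\infty$;
\item $\mu$ is invariant under every $\sigma_l$;
\item $\mu(LF)=0$ for every $F\in\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{apriori}, $\mu_N(\cE_l)\le C$ for each $l$. The sublevel sets
of $\cE$ are compact, so $(\mu_N)$ is tight, and $\mu(\cE_0)\le C$ by
Fatou's lemma. For $F\in\mathcal C$ we have
$|\mu_N(\theta_1F-F)|\le2\|F\|_\infty/|I_N|$, which gives (i). By the
Cauchy--Schwarz inequality and \eqref{apriori},
\[
|\mu_N(F\circ\sigma_l-F)|\le\frac{\|F\|_\infty}{T|I_N|}
\int_0^T\sum_{i=1}^{N-1}\|f_s\circ\sigma_i-f_s\|_{L^1}\,ds
\le\frac{C\|F\|_\infty}{\sqrt N}.
\]
This gives (ii), and also $\mu_N(SF)\to0$. Dynkin's formula for
$|I_N|^{-1}\sum_{i\in I_N}\theta_iF$ gives
$|\mu_N(LF+\gamma SF)|\le2\|F\|_\infty/(NT)$, so $\mu_N(LF)\to0$. The
function $LF$ is continuous, and $(LF)^2$ is at most a constant times a
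finite sum of the $\cE_l$. Hence $LF$ is uniformly integrable under
$(\mu_N)$, and (iii) follows.
\end{proof}

\subsubsection{Proof of the one-block estimate}

Let $\mu$ satisfy (i)--(iii), and define $j_l$ on $\Omega$ by
\eqref{current}. For $F\in L^1(\mu)$, write $\overline F$ for its
conditional expectation given the $\sigma$-field $\mathcal I$ of shift
invariant sets. The ergodic theorem states that
$\frac1n\sum_{l=1}^n\theta_lF\to\overline F$ almost surely and in $L^1$,
and also in $L^2$ if $F\in L^2$. We drop the site index under a bar, and
put
\[
\bar P=\overline{V'(r)},\qquad \kappa=\overline{p^2}-\bar p^{\,2}.
\]

\begin{proposition}[Local equilibrium]\label{prop:le}
Almost surely on $\{\kappa>0\}$,
\[
\bar\zeta=u(\hat\lambda)\quad\text{and}\quad
\bar\jmath=\cJ(\hat\lambda),\qquad\text{where }\
\hat\lambda=\kappa^{-1}(\bar P,\bar p,1).
\]
\end{proposition}

We postpone the proof to Section \ref{sec:le}.

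\begin{proof}[Proof of Theorem \ref{thm:ob}]
We first choose $K$. Since $\cE$ is a coordinate of $\xi$ and
$|y|\le1+\rho(y)$, there is $K_0$, independent of $k$ and $z$, such that
\begin{equation}\label{far}
\big|w_z(\zeta^{(k)},j^{(k)})\big|\le C\cE^{(k)}
\le K_0\big(1+\rho(\xi^{(k)}-m(z))\big).
\end{equation}
On the open set $O=\{y\in\R^4:y_3>y_2^2\}$, define
\[
\Lambda(y)=\frac{(y_1,y_2,1)}{y_3-y_2^2},\qquad
\psi_z(y)=w_z\big(u(\Lambda(y)),\cJ(\Lambda(y))\big).
\]
The points $m(z)$ form a compact subset of $O$, and
$\Lambda(m(z))=\lambda(z)$. Hence $\psi_z(m(z))=0$. The Jacobians of
$u=\nabla\Theta$ and $\cJ=\nabla\Sigma$ are symmetric, so the gradient of
$\lambda'\mapsto w_z(u(\lambda'),\cJ(\lambda'))$ at $\lambda'=\lambda(z)$
is
\[
D^2\Sigma\;\partial_x\lambda-D^2\Theta\;\partial_t\lambda
=\partial_x\cJ(\lambda)-\partial_tu(\lambda)=0 .
\]
By Taylor's formula there are $\delta\in(0,1)$ and $K_1$ such that, for
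all $z$,
\begin{equation}\label{near}
|y-m(z)|\le\delta\quad\Longrightarrow\quad
y\in O\ \text{ and }\ |\psi_z(y)|\le K_1\rho(y-m(z)).
\end{equation}
Take $K=\max\big(K_1,K_0(1+\delta^{-2})\big)$.

Given a sequence $N\to\infty$, pass to a subsequence along which $\mu_N$
converges to some $\mu$. The function $Y_k$ is local and continuous, and
$0\le Y_k\le K_0$ by \eqref{far}. Therefore $\delta_{N,k}\to T\mu(Y_k)$.
By the ergodic theorem, as $k\to\infty$,
\[
Y_k\to Y=\max_z\big[w_z(\bar\zeta,\bar\jmath)
-K\rho(\bar\xi-m(z))\big]_+\qquad\mu\text{-a.s.}
\]
By bounded convergence it remains to check that $Y=0$ almost surely.

Take a configuration for which the ergodic averages converge and
Proposition \ref{prop:le} holds, and take any $z$. If
$|\bar\xi-m(z)|>\delta$, then $\rho(\bar\xi-m(z))\ge\delta^2$, and the
bracket is at most $0$ by the limit of \eqref{far}. Otherwise
$\bar\xi\in O$, which means $\kappa>0$, and
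$\Lambda(\bar\xi)=\hat\lambda$. Then
$w_z(\bar\zeta,\bar\jmath)=\psi_z(\bar\xi)$ by Proposition \ref{prop:le},
and the bracket is at most $0$ by \eqref{near}.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:le}}\label{sec:le}

Here $\E$ denotes expectation under $\mu$. By (i), $p_l$ and $V'(r_l)$
belong to $L^2$. Let $\mathcal C_-$ consist of the functions in
$\mathcal C$ that depend only on sites $l\le-2$. We note that
\begin{equation}\label{left}
Z\in L^1\ \text{ and }\ \E[GZ]=0\ \text{ for all }G\in\mathcal C_-
\quad\Longrightarrow\quad\overline Z=0 .
\end{equation}
Indeed, the indicator of an invariant set is an $L^1$-limit of functions
in $\mathcal C$ with values in $[0,1]$. Shifting such a function to the
left does not change its distance from the indicator, so these functions
can be taken in $\mathcal C_-$.

\medskip\noindent\emph{Step 1: the currents.}
Let $B\in L^2$ be a function of the stretches and of the momenta $p_l$
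with $l\le-2$. By (ii), we may permute the momenta $p_l$ with $l\ge-1$
inside any expectation against $B$. Averaging over $1\le l\le n$ and
letting $n\to\infty$ gives
\begin{equation}\label{ex1}
\E[Bp_l]=\E[B\bar p]\qquad\text{for all }l\ge-1 .
\end{equation}
If $B$ is bounded, then in the same way
$\E[Bp_0^2]=\E[B\,\overline{p^2}]$, and
$\E[Bp_0p_{-1}]=\lim_n\E[B(p^{(n)})^2]=\E[B\bar p^{\,2}]$. Hence
\begin{equation}\label{ex2}
\E[B\,p_0(p_0-p_{-1})]=\E[B\kappa].
\end{equation}
Apply \eqref{ex1} with $B=GV'(r_0)$, $G\in\mathcal C_-$. By \eqref{left}
we get $\overline{p_{-1}V'(r_0)}=\bar p\bar P$. The term with $\gamma$ in
\eqref{current} is a discrete gradient, so its conditional expectation
vanishes. Thus $\bar\jmath=(\bar p,\bar P,-\bar p\bar P)$, which is
$\cJ(\hat\lambda)$ when $\kappa>0$.

\medskip\noindent\emph{Step 2: the test function.}
For $n\ge1$ put
\[
M_n=\frac1n\sum_{l=1}^n(p_0+\dots+p_{l-1}),\qquad
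A_n=\frac1n\sum_{l=1}^nV'(r_l).
\]
Since $L(p_0+\dots+p_{l-1})=V'(r_l)-V'(r_0)$, we have
$LM_n=A_n-V'(r_0)$. In $M_n$ the coefficient of $p_0$ is $1$, and the
coefficients add up to $(n+1)/2$. Therefore
$M=2M_n-M_{2n+1}=\sum_{l\ge0}c_lp_l$ satisfies
\[
c_0=1,\qquad\sum_lc_l=0,\qquad LM=2A_n-A_{2n+1}-V'(r_0).
\]
Let $G\in\mathcal C_-$ and $\phi\in C_c^1(\R)$. Apply (iii) to
$G\,\phi(r_0)\,R\sin(M/R)$ and let $R\to\infty$. Since $M$, $LM$ and
$L(G\phi(r_0))$ are in $L^2$, dominated convergence gives
\[
\E\big[\phi(r_0)(LG)\,M\big]
+\E\big[G\phi'(r_0)(p_0-p_{-1})M\big]
+\E\big[G\phi(r_0)\,LM\big]=0 .
\]
We evaluate the three terms.
\begin{itemize}
\item The function $LG$ involves no momentum $p_l$ with $l\ge-1$. So the
first term vanishes, by \eqref{ex1} with $B=\phi(r_0)LG$ and because
$\sum c_l=0$.
\item For $l\ge1$, the function $G\phi'(r_0)(p_0-p_{-1})p_l$ changes sign
under $\sigma_{-1}$ and so has mean zero. Only $c_0p_0$ contributes to
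the second term, which equals $\E[G\phi'(r_0)\kappa]$ by \eqref{ex2}.
\item As $n\to\infty$, the third term tends to
$\E[G\phi(r_0)(\bar P-V'(r_0))]$ by the ergodic theorem.
\end{itemize}
Hence
$\E\big[G\big(\kappa\phi'(r_0)-(V'(r_0)-\bar P)\phi(r_0)\big)\big]=0$ for
all $G\in\mathcal C_-$.

\medskip\noindent\emph{Step 3: the law of one spring.}
Let $\pi$ be the conditional law of $r_0$ given $\mathcal I$. By Step 2
and \eqref{left}, almost surely
\[
\kappa\int\phi'\,d\pi=\int(V'-\bar P)\,\phi\,d\pi .
\]
This holds simultaneously for a countable dense family of $\phi$, and so
for all $\phi\in C_c^1(\R)$. When $\kappa>0$, it says that the
distribution $e^{(V(r)-\bar Pr)/\kappa}\,\pi$ has derivative zero. Thus
$\pi$ has density proportional to $e^{-(V(r)-\bar Pr)/\kappa}$, and it is
the law of the stretch under $\nu_{\hat\lambda}$. In particular $\bar r$
and $\overline{V(r)}$ are the means of $r$ and $V(r)$ under
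$\nu_{\hat\lambda}$. By the definition of $\hat\lambda$, the means of $p$
and $p^2$ under $\nu_{\hat\lambda}$ are $\bar p$ and
$\bar p^{\,2}+\kappa=\overline{p^2}$. Therefore
$\bar\zeta=u(\hat\lambda)$. \qed

\end{document}
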